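# A positive sum rule and optimal partial sums for the optical Hall angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the optical Hall angle of a passive electronic medium obeys a sum rule with positive integrands. This rule contains the t-sum rule of Drew and Coleman, and it characterizes the Hall angle spectra compatible with a given longitudinal conductivity. We give a Kubo formula for the Hall angle, determine the exact range of the t-sum at a finite cutoff, and prove the single-band sum rule with an optimal error bound. The results are applied to simple metals, cuprates, superconductors and quantum Hall fluids.

PACS numbers: 78.20.Ls, 72.15.Gd, 74.25.Gz

&nbsp;

Microwave and infrared Hall measurements resolve in frequency the deflection of a current by a magnetic field [1,2]. A natural response function for them is the optical Hall angle, $t_H\equiv\tan\theta_H=\sigma_{xy}/\sigma_{yy}$. Building on the high-frequency analysis of Ref. [3], Drew and Coleman [4] found the t-sum rule

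$$\frac2\pi\int_0^\infty t_H'(\omega)\,d\omega=\omega_H,\tag{1}$$

where $\omega_H$ is the Hall frequency. Single and double primes denote real and imaginary parts.

The f-sum rule is informative at a finite cutoff because its integrand is positive. Equation (1) lacks this property. Lange and Kotliar [5] derived companion rules for the Hall conductivity and Hall constant, and noted that none has a positive integrand. Later work treats moments of $\sigma_{xy}$ [6,7] and inequalities between moments of the conductivity [8]. Partial t-sums have been computed for graphene, where $t_H'$ changes sign [9]. We know of no general bound on a partial t-sum, or on the error of the single-band rule proposed in Ref. [4].

In this paper we obtain three results that fill these gaps. A *medium* will mean any causal, passive in-plane conductivity tensor with finite f-sums $D_a=\frac2\pi\int_0^\infty\sigma'_{aa}\,d\omega$, where $D\equiv D_y>0$. It may be anisotropic. The first result is that every medium obeys

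$$\frac2\pi\int_0^\infty\frac{(t_H')^2}{(1/\sigma_{yy})'}\,d\omega=\frac2\pi\int_0^\infty\frac{(\sigma_{xy}'')^2}{\sigma_{yy}'}\,d\omega\equiv N\le D_x .\tag{2}$$

Conversely, given $\sigma_{yy}$ and $D_x$, every spectrum $t_H'$ for which the left side is at most $D_x$ belongs to some medium.

The second result concerns the partial sum $S(\Omega)$, the part of (1) from $0\le\omega<\Omega$. Let $D_x=D$, which can be arranged by rescaling the $x$ components of field and current. Suppose the normalized second moments of $\sigma'_{aa}$ are finite, and write them as $\omega_H^2+v_a^2$. Then

$$S(\Omega)=\omega_H\cos^2\phi+v_y\sin\phi\cos\phi\quad\text{for some }\phi\text{ with }\Omega|\sin\phi|\le v_x .\tag{3}$$

Every such value with $\sin\phi\ne0$ is attained, so the range cannot be narrowed.

For the third result, consider an isotropic medium that does not absorb for $W<\omega<\Delta$. Let the f-sum weights below and above this gap be $D_L>0$ and $rD_L$. Let $S_L$ be the t-sum over $0\le\omega\le W$, and let $\omega_L=(2/\pi D_L)\int_0^W\omega\,\sigma''_{xy}\,d\omega$ be the Hall frequency of the lowest band. If $\Delta\ge4W\sqrt{1+r}$, then

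$$|S_L-\omega_L|\le\frac{rW^2(\Delta+W)}{\Delta^2+rW^2},\tag{4}$$

and equality is attained for all such $W$, $\Delta$ and $r$.

We begin with the analytic properties of the conductivity, using the variable $p=-i\omega$. Causality and passivity mean that $\sigma(p)$ is analytic for $\mathrm{Re}\,p>0$, is real for real $p$, and has a nonnegative Hermitian part. We take $\sigma_{xy}=-\sigma_{yx}$ to be the Hall part of the tensor. Discarding a symmetric off-diagonal part preserves passivity, since it amounts to averaging $\sigma$ with $R\sigma^TR$, where $R=\mathrm{diag}(-1,1)$.

We use the matrix Herglotz theorem [10] in two forms.

(i) If $p\sigma(p)$ is bounded as $p\to+\infty$, then $\sigma=\int_{-\infty}^\infty dM(\omega)/(p+i\omega)$, with $M$ a finite, positive semidefinite matrix measure.

(ii) A symmetric passive matrix has a unique representation $\ell p+\int_0^\infty p\,dm(\omega)/(p^2+\omega^2)$. Here $\ell$ and $m$ are real and positive semidefinite, and $\int dm/(1+\omega^2)$ converges.

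Conversely, all functions of these forms are passive. Folding (i) onto positive frequencies gives

$$\sigma_{aa}=\int_0^\infty\frac{p\,d\mu_a}{p^2+\omega^2},\qquad\sigma_{xy}=\int_0^\infty\frac{\omega\,s(\omega)\,d\mu}{p^2+\omega^2},\tag{5}$$

where $d\mu_a=\frac2\pi\sigma'_{aa}d\omega$ and $\mu\equiv\mu_y$. The dichroism $s=\sigma''_{xy}/\sigma'_{yy}$ is real, and $s(0)=0$. Passivity is exactly the condition

$$s^2\,d\mu\le d\mu_x ,\tag{6}$$

so $|s|\le1$ in an isotropic medium. The Hall frequency is $\omega_H=D^{-1}\int\omega s\,d\mu$. All spectra are understood as measures and include any delta functions. A pole $A/p$ carries weight $A$, and ratios of spectra are Radon–Nikodym derivatives.

The physical origin of (2) is that the Hall angle is itself a correlation function. Write the Kubo formula as $\sigma_{ab}=(j_a|(p-\mathcal A)^{-1}j_b)$, where $(\cdot|\cdot)$ is the Kubo–Mori product and $\mathcal A$ is the antisymmetric Liouville generator. Assume for the moment that $\mathcal Aj_y$ has finite norm.

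As in Ref. [4], impose a current $J_y(t)$ while holding $E_x=0$. The departure $\psi$ from equilibrium obeys $\dot\psi=\mathcal A\psi+E_yj_y$, and the currents are $J_a=(j_a|\psi)$. Let $Q$ project out $j_y$, so that $\psi=J_yj_y/D+Q\psi$. Applying $Q$ eliminates the unknown field $E_y$:

$$Q\dot\psi=Q\mathcal AQ\,\psi+J_y\,\mathcal Aj_y/D .$$

Since $(j_x|j_y)=0$, the Hall current that follows a unit pulse of $J_y$ is

$$\tan\Theta_H(t)=D^{-1}\,(j_x|\,e^{tQ\mathcal AQ}\mathcal Aj_y),\qquad t>0.\tag{7}$$

This is the Kubo formula that was unavailable in Ref. [4]. It uses Mori's projection [11], which Lange applied to the Hall constant [12], here with only one current removed. The Hall angle spectrum is thus the cross spectrum of a current and a force, and it is controlled by their two positive autospectra.

We now give a general proof of (2), which needs no assumption about the force. Solving $J=\sigma E$ for $J_x$ and $E_y$ gives

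$$\begin{pmatrix}J_x\\E_y\end{pmatrix}=\mathsf h\begin{pmatrix}E_x\\J_y\end{pmatrix},\qquad\mathsf h=\begin{pmatrix}\sigma_{xx}+\sigma_{xy}^2/\sigma_{yy}&t_H\\t_H&1/\sigma_{yy}\end{pmatrix}.\tag{8}$$

This is the hybrid matrix of network theory [13]. It is analytic because $\mathrm{Re}\,\sigma_{yy}>0$. It is passive because $\mathrm{Re}(E_x^*J_x+J_y^*E_y)=\mathrm{Re}(E^\dagger\sigma E)\ge0$. Unlike $\sigma$, it is symmetric.

By (6), $\int|s|\,d\mu$ is finite, so $p\sigma_{xy}\to0$ as $p\to+\infty$. Hence $p\mathsf h_{11}\to D_x$, $\mathsf h_{12}\to0$ and $\mathsf h_{22}/p\to1/D$. Representation (ii) then gives

$$\mathsf h=\begin{pmatrix}0&0\\0&p/D\end{pmatrix}+\int_0^\infty\frac{p}{p^2+\omega^2}\begin{pmatrix}d\kappa&d\tau\\d\tau&d\nu\end{pmatrix},\qquad\int d\kappa=D_x,\tag{9}$$

with a positive semidefinite matrix of measures. Here $d\tau=\frac2\pi t_H'd\omega$ and $d\nu=\frac2\pi(1/\sigma_{yy})'d\omega$. Positivity means that $d\tau=g\,d\nu$ for a real function $g$ with $g^2d\nu\le d\kappa$. In this notation, (2) reads $\int g^2d\nu=\int s^2d\mu\le D_x$.

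The key observation is that neither $g$ nor $s$ depends on $\sigma_{xx}$, which we may therefore adjust. First replace $d\mu_x$ by $s^2d\mu$. By (6) the new tensor is passive, and (9) applied to it gives

$$\int g^2d\nu\le\int s^2d\mu .$$

Next take any real $g$ with $\int g^2d\nu$ finite, and define $\mathsf h$ by (9) with $d\tau=g\,d\nu$ and $d\kappa=g^2d\nu$. Inverting (8) gives a passive tensor with the original $\sigma_{yy}$, with $\sigma_{xy}=t_H\sigma_{yy}$, and with $\sigma_{xx}=\mathsf h_{11}-\mathsf h_{12}^2/\mathsf h_{22}$. For real $p$, the Schwarz inequality gives $\mathsf h_{12}^2\le\mathsf h_{11}(\mathsf h_{22}-p/D)$. Therefore

$$p\,\mathsf h_{12}^2/\mathsf h_{22}\le p\,\mathsf h_{11}(1-p\sigma_{yy}/D)\to0,$$

and this tensor has $D_x=\int g^2d\nu$. Choosing the $g$ of the original medium and using (6), we obtain the reverse inequality $\int s^2d\mu\le\int g^2d\nu$. This proves (2). The same construction proves the converse, since any extra positive weight may be added to $\kappa$.

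Equation (2) says that the linear map $s\mapsto g$ is unitary. Mathematically, it is a counterpart of Clark's unitary map for rank-one perturbations [14]. The t-sum rule is one of its matrix elements. If the second moment of $\mu$ is finite, the function $s=\omega$ gives $t_H=D/\sigma_{yy}-p$, that is, $g=D$. Taking the scalar product of this pair with the physical pair gives $\int\omega s\,d\mu=D\int d\tau$, which is (1).

Finite first moments of $\mu_x$ and $\mu$ already make (1) absolutely convergent. For real $p$ we have $\mathsf h_{11}\ge\sigma_{xx}$, so

$$\int\frac{\omega^2d\kappa}{p^2+\omega^2}\le\int\frac{\omega^2d\mu_x}{p^2+\omega^2},\qquad\int\frac{d\nu}{p^2+\omega^2}=\frac{1}{Dp\sigma_{yy}}\int\frac{\omega^2d\mu}{p^2+\omega^2}.$$

Integrate these relations over $p>p_0$, with $p_0$ so large that $p\sigma_{yy}\ge D/2$. This shows that $\int(p_0+\omega)d\kappa$ and $\int d\nu/(p_0+\omega)$ are finite. Their product bounds $(\int|d\tau|)^2$. Dominated convergence then gives $\int d\tau=\lim p\,t_H=\omega_H$.

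We turn to the partial sum, setting $D_x=D=1$. At large real $p$, Eq. (5) gives

$$\sigma_{aa}=\frac1p-\frac{\omega_H^2+v_a^2}{p^3}+o(p^{-3}),\qquad\sigma_{xy}=\frac{\omega_H}{p^2}+o(p^{-2}).$$

Inserting these in (8) and (9), we find

$$\int d\kappa=1,\qquad\int\omega^2d\kappa=v_x^2,\qquad\int d\tau=\omega_H,\qquad\int d\nu=\omega_H^2+v_y^2 .\tag{10}$$

Define $\tilde\tau=\tau-\omega_H\kappa$ and $\tilde\nu=\nu-2\omega_H\tau+\omega_H^2\kappa$. The matrix formed from $\kappa,\tilde\tau,\tilde\nu$ is congruent to that in (9), so it is positive semidefinite. The total weights of $\tilde\tau$ and $\tilde\nu$ are $0$ and $v_y^2$.

Let $k$, $d$ and $n$ be the weights of $\kappa$, $\tilde\tau$ and $\tilde\nu$ in $\omega\ge\Omega$. Positivity above and below the cutoff gives

$$d^2\le kn,\qquad d^2\le(1-k)(v_y^2-n).$$

Multiplying these by $1-k$ and $k$ respectively and adding, we obtain $d^2\le k(1-k)v_y^2$. Now $S(\Omega)=\omega_H(1-k)-d$, and (10) implies $k\le v_x^2/\Omega^2$. Writing $k=\sin^2\phi_1$, we see that $S(\Omega)$ lies between the values of the expression in (3) at $\pm\phi_1$. Continuity in $\phi$ proves (3).

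To attain these values, let $J$ be the antisymmetric matrix with $J_{yx}=1$, let $V=\mathrm{diag}(v_x,v_y)$, and take the resistivity

$$\rho=p+\omega_HJ+V(p+\beta J)^{-1}V\tag{11}$$

with $\beta$ real. This medium is passive, and it is isotropic if $v_x=v_y$. Expanding $\rho^{-1}$ at large $p$ shows that it has the prescribed moments. Its Hall angle is

$$t_H=\frac{\rho_{yx}}{\rho_{xx}}=\frac{\omega_H(p^2+\beta^2)-v_xv_y\beta}{p\,(p^2+\beta^2+v_x^2)} .$$

For $\beta=-v_x\cot\phi$, the weight at zero frequency equals the expression in (3). All remaining weight lies at $\omega=v_x/|\sin\phi|\ge\Omega$, as required.

Two consequences of (3) are

$$|2S(\Omega)-\omega_H|\le\sqrt{\omega_H^2+v_y^2},\qquad|S(\Omega)-\omega_H|\le\frac{v_xv_y}{\Omega}+\frac{|\omega_H|v_x^2}{\Omega^2}.\tag{12}$$

The parameters have a simple meaning for electrons in a potential $U$, with interactions that conserve total momentum. In that case $D=ne^2/m$ and $\omega_H=\omega_c$. The second moment is the double commutator $\langle[j_a,[H,j_a]]\rangle/\hbar^2D$, to which the kinetic energy contributes $\omega_c^2$. The remainder is Hopfield's moment [15], $v_a^2=\langle\partial_a^2U\rangle/m$. When $U=0$, all the Hall weight lies at zero frequency, in accord with Kohn's theorem [16].

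We now prove the single-band rule. Set $D_L=1$ and assume $r>0$, the case $r=0$ being (1). Write

$$X=W^2,\qquad Y=\Delta^2,\qquad\eta=(1+r)X/Y,\qquad\lambda=-p^2 .$$

The squared frequency is called $u$ in integrals over $\mu$, and $w$ in integrals over $\nu$ or $\tau$. The symbols $\int_L$ and $\int_U$ denote integrals over $[0,X]$ and $(X,\infty)$. Angle brackets now denote $\int_Ld\mu$, and $\xi=X-u$. Equations (5) and (9) become

$$G(\lambda)\equiv-\frac{\sigma_{yy}}p=\int\frac{d\mu}{\lambda-u},\qquad F(\lambda)\equiv\frac1{\lambda G}=\frac1D+\int\frac{d\nu}{w-\lambda},\qquad\sigma_{xy}F=\int\frac{d\tau}{w-\lambda}.$$

In the gap, $G$ decreases strictly and satisfies $G\ge1/\lambda-r/(Y-\lambda)$. It therefore has at most one zero $\lambda=\omega_0^2$ there, and

$$\omega_0\ge\Delta/\sqrt{1+r}.\tag{13}$$

Only at this point can $\nu$ and $\tau$ have weight in the gap. Choose a counterclockwise contour that encloses $[0,X]$ and no other singularity of $F$ or $G$. Then $S_L=-\oint\sigma_{xy}F\,d\lambda/2\pi i$. Inserting (5) gives the exact formula

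$$S_L=\int\omega s\,K\,d\mu,\qquad K(u)=\oint\frac{d\lambda}{2\pi i}\frac{F(\lambda)}{\lambda-u}=\begin{cases}\dfrac1D+\displaystyle\int_U\frac{d\nu}{w-u},&u\le X,\\[3mm]\displaystyle\int_L\frac{d\nu}{u-w},&u\ge Y.\end{cases}\tag{14}$$

The kernel $K$ is nonnegative and depends only on $\sigma_{yy}$. Since $\omega_L=\langle\omega s\rangle$, the single-band rule amounts to replacing $K$ by one in the lowest band and by zero above it.

To control $K$, write $G=G_L-\gamma$ and $F=F_U-A$, where

$$G_L=\int_L\frac{d\mu}{\lambda-u},\qquad\gamma=\int_U\frac{d\mu}{u-\lambda},\qquad A=\int_L\frac{d\nu}{\lambda-w}.$$

The functions $F_U$ and $\gamma$ are analytic inside the contour, and $F_U=K$ on $[0,X]$. For any polynomial $f$, integrating the identity $fFG=f/\lambda$ gives

$$f(0)=\langle fK\rangle+\int_Lf\gamma\,d\nu-[fAG_L]_{-1},$$

where the last term is the coefficient of $1/\lambda$ at infinity. With $\nu_L=\int_Ld\nu$ and $m_1=\int_Lw\,d\nu$, we have

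$$AG_L=\frac{\nu_L}{\lambda^2}+\frac{m_1+\nu_L\langle u\rangle}{\lambda^3}+\cdots .$$

The choices $f=1$, $f=X-\lambda$ and $f=\lambda(X-\lambda)$ yield

$$1=\langle K\rangle+P,\qquad P\equiv\int_L\gamma\,d\nu=\int_UK\,d\mu,\tag{15}$$

$$X=\langle\xi K\rangle+\int_L[1+(X-w)\gamma]\,d\nu,\tag{16}$$

$$m_1=\nu_L\langle\xi\rangle-\langle u\xi K\rangle-\int_Lw(X-w)\gamma\,d\nu .\tag{17}$$

Thus $K\,d\mu$ is a probability distribution. Equation (16) gives $\nu_L\le X$. For $\eta<1$ it follows that

$$m_1\le X\langle\xi\rangle,\qquad K(u)\le\frac X{u-X}\quad(u\ge Y),\qquad P\le\frac{rX}{Y-X}\le\eta .\tag{18}$$

Within the lowest band, the integral in (14) involves only $w\ge X/\eta$, by (13). Hence $K$ and $K_1\equiv K-1/D$ are increasing there, and the ratio of any two values of either is at least $1-\eta$. Their averages are $1-P$ and at most $r/(1+r)$, so

$$(1-\eta)^2\le K\le\frac1{1-\eta},\qquad K_1\le\frac{r}{(1+r)(1-\eta)}\qquad(u\le X).\tag{19}$$

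Moreover,

$$K(X)-K(u)=\xi\int_U\frac{d\nu}{(w-X)(w-u)}\le\frac{\xi K_1(u)}{X/\eta-X}\le\frac{r\xi}{Y(1-\eta)^2}.$$

Averaging over the band gives $K-1\le K(X)-\langle K\rangle\le\delta$, where $\delta=r\langle\xi\rangle/[Y(1-\eta)^2]$. Together with (15), this implies $\langle|K-1|\rangle\le P+2\delta$. Using $|s|\le1$ in (14), we obtain

$$|S_L-\omega_L|\le2W\delta+\int_Ld\nu(w)\int_U\frac{\omega+W}{\omega^2-w}\,d\mu .\tag{20}$$

The right side of (4) is $cX$, with $c=r(\Delta+W)/(Y+rX)$. Subtracting $c$ times (16) from (20) gives

$$|S_L-\omega_L|-cX\le2W\delta-c\langle\xi K\rangle+\int_Ld\nu(w)\left[\int_U\frac{\omega+W-c(X-w)}{\omega^2-w}\,d\mu-c\right].$$

The inner integrand decreases with $\omega$ for $\omega\ge\Delta$. Indeed, the numerator of its derivative is at most $-\omega(\omega+2W-2cX)$, and $2cX\le\Delta+W$ because $rX\le Y$. The square bracket is therefore at most

$$r\,\frac{\Delta+W-c(X-w)}{Y-w}-c=\frac{c(1+r)w}{Y-w}\le\frac{c(1+r)w}{Y-X}.$$

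We now use (18), (19), $W/\Delta\le\sqrt\eta$ and $rX/Y\le\eta$ to find

$$|S_L-\omega_L|-cX\le c\langle\xi\rangle\left[\frac\eta{1-\eta}+\frac{2\sqrt\eta\,(1+\eta)}{(1-\eta)^2}-(1-\eta)^2\right].$$

The bracket increases with $\eta$, and at $\eta=1/16$ it equals $151/225-225/256<0$. This proves (4).

For equality, take one line at $W$ with $s=-1$ and one at $\Delta$ with $s=+1$. Then $\omega_L=-W$. The only Hall weight in $[0,W]$ is the pole at $p=0$, with

$$S_L=\frac{-1/W+r/\Delta}{1/W^2+r/\Delta^2},$$

and this saturates (4).

The worst case involves fully polarized lines. In weak fields a bound proportional to the dichroism is more useful. Equations (14), (18) and (19) give one for any medium with such a gap and $\eta\le1/2$, isotropic or not:

$$|S_L-\omega_L|\le\frac{2}{\pi D_L}\left[2\eta\int_0^W\omega|\sigma''_{xy}|\,d\omega+W^2\int_\Delta^\infty\frac{\omega|\sigma''_{xy}|}{\omega^2-W^2}\,d\omega\right].\tag{21}$$

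The cutoff must be placed below $\omega_0$. Zeros of the conductivity produce peaks in $t_H'$, as seen for graphene in Ref. [9], and these can carry most of the weight. In the two-line medium, take $s=1$ at $W$ and $s=0$ at $\Delta$, so that $\omega_L=W$. Every cutoff above $\omega_0=[(\Delta^2+rW^2)/(1+r)]^{1/2}$ returns $W/(1+r)$, however large $\Delta/W$ is. For $r>3$ and a wide gap, even a cutoff at midgap fails. The f-sum rule, by contrast, gives the same value throughout the gap.

We illustrate these results with the four systems considered in Ref. [4]. A simple metal has $\sigma_{yy}\pm i\sigma_{xy}=D/(\Gamma+p\mp i\omega_c)$. Its second moment diverges, but (2) still applies. With $\Gamma_c^2=\Gamma^2+\omega_c^2$, the two integrands are

$$\frac{D\Gamma}{\Gamma^2+\omega^2}-\frac{D\Gamma}{\Gamma_c^2+\omega^2}\qquad\text{and}\qquad\sigma_{yy}'-\frac{D\Gamma}{\Gamma_c^2+\omega^2}.$$

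Both give $N=D[1-\cos\theta_H(0)]$. The ratio $N/D$ thus runs from zero in a weak field to one at a sharp cyclotron resonance.

In the cuprates, the two-lifetime form [17] is $\sigma_{yy}=D/(\Gamma_{tr}+p)$ and $t_H=\omega_H/(\Gamma_H+p)$. It gives $N=D\omega_H^2/2\Gamma_{tr}\Gamma_H$, so for $D_x=D$ it requires $2\Gamma_{tr}\Gamma_H\ge\omega_H^2$. If $\Gamma_{tr}\propto T$ and $\Gamma_H\propto T^2$, this form must fail on cooling at fixed $\omega_H$. Measured spectra need not be Lorentzian [18], but for any line shape (2) and the Schwarz inequality give

$$S(\Omega)^2\le\frac2\pi\,\frac ND\,\Omega\,\bar\Gamma_{tr}.\tag{22}$$

Here $\bar\Gamma_{tr}$ is the average of $D(1/\sigma_{yy})'$ over $[0,\Omega)$. This limits how narrow a Hall peak of given weight can be.

In an isotropic superconductor, $\sigma_{yy}$ contains a condensate term $D_s/p$. Since $s(0)=0$, we have $N\le D-D_s$. The limit $p\to0$ of (9) gives $\int d\nu/\omega^2=1/D_s-1/D$. Hence

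$$\frac2\pi\int_0^\infty\frac{|t_H'|}{\omega}\,d\omega\le\frac{D-D_s}{\sqrt{DD_s}},\tag{23}$$

with equality for a condensate plus one circularly polarized line. In particular $|S(\Omega)|\le\Omega(D-D_s)/\sqrt{DD_s}$. Any condensate therefore expels Hall weight from low frequencies, whatever the pinning mechanism.

Finally, consider a Hall plateau, where $\sigma_{yy}\simeq\alpha p$ and $\sigma_{xy}\to\sigma_H$ as $p\to0$, and take $D_x=D$. The zero-frequency weights of $\tau$ and $\nu$ are $\sigma_H/\alpha$ and $1/\alpha$. This single term of (2) gives $\alpha\ge\sigma_H^2/D$, a susceptibility bound of the kind found in Ref. [8]. When $\sigma_H=ne/B$, it shows that the condensed Hall weight is at most $\omega_c$, as assumed in Ref. [4]. For arbitrary $\sigma_H$, the limit $\Omega\to0$ of (12) gives the sharp constraint

$$\left|\frac{2\sigma_H}{\alpha}-\omega_H\right|\le\sqrt{\omega_H^2+v_y^2}.\tag{24}$$

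For a Chern insulator with $\omega_H=0$, this becomes $\alpha\ge2|\sigma_H|/v_y$.

In conclusion, the optical Hall angle is an off-diagonal element of a positive spectral matrix. This structure extends the t-sum rule to a positive sum rule and fixes how far a finite-frequency measurement can depart from the Hall frequency. The bounds (3) and (4) are optimal among passive media, although particular microscopic models may obey tighter ones. The factor 4 in the condition for (4) is sufficient, and we have not optimized it. Equation (3) is most informative in strong fields or smooth potentials, while (2) and (21) remain informative in weak fields.

&nbsp;

[1] S. Spielman *et al.*, Phys. Rev. Lett. **73**, 1537 (1994).

[2] S. G. Kaplan *et al.*, Phys. Rev. Lett. **76**, 696 (1996).

[3] B. S. Shastry, B. I. Shraiman and R. R. P. Singh, Phys. Rev. Lett. **70**, 2004 (1993).

[4] H. D. Drew and P. Coleman, Phys. Rev. Lett. **78**, 1572 (1997); cond-mat/9609010.

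[5] E. Lange and G. Kotliar, Phys. Rev. Lett. **82**, 1317 (1999).

[6] Y. Zhang and H. Huang, arXiv:2604.08043.

[7] E. Abelev, R. Romero III and N. P. Armitage, arXiv:2607.15043.

[8] D. Passos and I. Souza, arXiv:2509.16121.

[9] V. P. Gusynin, S. G. Sharapov and J. P. Carbotte, Phys. Rev. B **75**, 165407 (2007).

[10] F. Gesztesy and E. Tsekanovskii, Math. Nachr. **218**, 61 (2000).

[11] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[12] E. Lange, Phys. Rev. B **55**, 3907 (1997).

[13] V. Belevitch, *Classical Network Theory* (Holden-Day, San Francisco, 1968).

[14] D. N. Clark, J. Analyse Math. **25**, 169 (1972); for a review, see C. Liaw and S. Treil, arXiv:1506.00072.

[15] J. J. Hopfield, Phys. Rev. B **2**, 973 (1970).

[16] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[17] P. W. Anderson, Phys. Rev. Lett. **67**, 2092 (1991).

[18] M. Grayson *et al.*, Phys. Rev. Lett. **89**, 037003 (2002).
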